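\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\sR}{\mathbb{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sol}{\mathcal{Z}}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\bz}{\bar z}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{The exact parameter range of the explicit Fast OGDA method}
\author{Claude}
\date{Autonomous unpublished manuscript}

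\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a monotone and $L$-Lipschitz continuous operator on a real Hilbert space which has a zero. Bo\c{t}, Csetnek and Nguyen proved that their explicit Fast OGDA method, with momentum parameter $\alpha>2$ and step size $s<\frac1{2L}$, generates weakly convergent iterates with $\nm{V(z^k)}=o(1/k)$. We determine the behaviour of the method for all $\alpha>0$ and $s>0$. The residual tends to zero on every instance if and only if $s\le\frac1{\sqrt3L}$. This includes the endpoint, at which the classical OGDA method fails. For all these step sizes the rate is $o(1/k)$ if $\alpha>2$ and $\bO(k^{-\alpha/2})$ if $\alpha\le2$, and neither rate can be improved. The iterates converge weakly on every instance exactly when $\alpha\ge2$, and strongly exactly when $\alpha=2$.

The main tool is an energy defined as a supremum over the graph of $V$. It also shows that $N$ evaluations of $V$ suffice to reach the residual $(2\sqrt3+o(1))LR/N$, where $R$ is the initial distance to the solution set. To our knowledge, the best constant known before was $4$.
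\end{abstract}

\noindent\textbf{Key Words.} monotone equation, Fast OGDA method, sharp step size, Lyapunov analysis, last iterate convergence rates, weak and strong convergence

\vspace{1ex}
\noindent\textbf{AMS subject classification.} 47H05, 47J25, 65K15, 90C47

\section{Introduction}

Throughout, $\sH$ is a real Hilbert space and $V\colon\sH\to\sH$ is monotone and $L$-Lipschitz continuous, with $L>0$. We consider the equation
\begin{equation}\label{eq:pb}
V(z)=0
\end{equation}
and assume that its solution set $\sol$ is nonempty. The standard example is $V=(\nabla_x\Phi,-\nabla_y\Phi)$ for a smooth convex-concave function $\Phi$, in which case $\sol$ is the set of saddle points of $\Phi$.

The explicit Fast OGDA method of Bo\c{t}-Csetnek-Nguyen \cite{BCN} solves \eqref{eq:pb} with one evaluation of $V$ per iteration. It depends on a momentum parameter $\alpha$ and a step size $s$. In this paper we find the exact set of pairs $(\alpha,s)$ for which it converges, together with the rate and the mode of convergence at each point of this set.

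\subsection{Related works}

Popov \cite{Popov} introduced the scheme now called Optimistic Gradient Descent Ascent (OGDA),
\begin{equation}\label{eq:ogda}
\bz^k:=z^k-sV(\bz^{k-1}),\qquad z^{k+1}:=z^k-sV(\bz^k).
\end{equation}
Cai-Oikonomou-Zheng \cite{COZ} proved the last iterate rate $\nm{V(z^k)}=\bO(1/\sqrt k)$ for $s<\frac1{2L}$; see also Gorbunov-Taylor-Gidel \cite{GTG}. Recently, Nguyen-Trinh-Vuong \cite{NTV} showed that \eqref{eq:ogda} converges weakly for $s<\frac1{\sqrt3L}$ and can fail to converge for $s=\frac1{\sqrt3L}$. Their argument gives square summable residuals, but no last iterate rate.

Yoon-Ryu \cite{YR} obtained the rate $\bO(1/k)$ by anchoring the extragradient method. With $R$ the initial distance to $\sol$, the Fast Extragradient method of Lee-Kim \cite{LK} satisfies
\[
\nm{V(z^k)}\le\frac{2LR}{k}.
\]
It uses two evaluations per iteration, so its guarantee after $N$ evaluations is $(4+o(1))LR/N$. Shugart-Altschuler \cite{SA} proved the lower bound $(\frac{3\sqrt3}2-o(1))LR/N$, already for affine $V$, for methods which move in the span of the observed operator values. Anchored methods with one evaluation per iteration were studied by Tran-Dinh-Luo \cite{TDL}, Cai-Zheng \cite{CZ} and Sohrabi et al.\ \cite{GOMA}, and the strong convergence of anchored methods by Yoon-Ryu \cite{YR2}.

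For $\alpha>2$ and $s<\frac1{2L}$, it was shown in \cite{BCN} that the iterates of the explicit Fast OGDA method converge weakly and that
\[
\nm{V(z^k)}=o\Bigl(\frac1k\Bigr)\quad\text{as }k\to+\infty.
\]
Versions for variational inequalities and inclusions are due to Sedlmayer-Nguyen-Bo\c{t} \cite{SNB}, Bo\c{t}-Nguyen-Zong \cite{BNZ}, and Tran-Dinh and Nguyen-Trung \cite{TDN}. We know of no accelerated version of \eqref{eq:ogda} that has been analysed for step sizes beyond $\frac1{2L}$. The relation between momentum and anchoring, which explains the special role of $\alpha=2$, was developed by Tran-Dinh \cite{TD} and by Bo\c{t}-Chenchene-Fadili \cite{BCF}. The latter also observed that little-$o$ rates are lost on the boundary of their parameter range. For Nesterov's method in convex minimization, rates below the critical momentum parameter were obtained by Attouch-Chbani-Riahi \cite{ACR}.

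Examples of iterations that converge weakly but not strongly were given by Genel-Lindenstrauss \cite{GL} and Hundal \cite{Hundal}. A recent example for FISTA, based on a Gaussian curve, appears in \cite{FISTA}. We use two ideas from this line of work: slow motion along a curve on the unit sphere, and Lipschitz extension from a prescribed orbit.

\subsection{Our contributions}

We study the algorithm of \cite{BCN} unchanged, but without restrictions on its parameters.

\begin{mdframed}
\begin{algo}[Explicit Fast OGDA \cite{BCN}]\label{algo}
Let $\alpha>0$, $s>0$ and $z^0,z^1,\bz^0\in\sH$. For $k\ge1$ define
\begin{align*}
\bz^k&:=z^k+\frac{k}{k+\alpha}(z^k-z^{k-1})-\frac{\alpha s}{2(k+\alpha)}V(\bz^{k-1}),\\
z^{k+1}&:=\bz^k-\frac s2\Bigl(1+\frac k{k+\alpha}\Bigr)\bigl(V(\bz^k)-V(\bz^{k-1})\bigr).
\end{align*}
\end{algo}
\end{mdframed}

\begin{thm}\label{thm:main}
Let $0<s\le\frac1{\sqrt3L}$ and set $r_k:=\nm{V(z^k)}+\nm{V(\bz^k)}+\nm{z^k-z^{k-1}}$.
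\begin{enumerate}
\item If $\alpha>2$, then $r_k=o(1/k)$, $\sum_kk\,r_k^2<+\infty$, and $(z^k)$ converges weakly to a point of $\sol$.
\item If $\alpha=2$, then $r_k=\bO(1/k)$, and $(z^k)$ converges strongly to the projection of $2z^1-z^0+sV(\bz^0)$ onto $\sol$.
\item If $0<\alpha<2$, then $r_k=\bO(k^{-\alpha/2})$.
\end{enumerate}
\end{thm}

In Section \ref{sec:sharp} we show that the step size bound, the three rates and the modes of convergence are all optimal. The resulting classification is as follows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
parameters & $\nm{V(z^k)}$ & iterates\\\hline
$sL\le1/\sqrt3$, \ $\alpha>2$ & $o(1/k)$, sharp & converge weakly, in general not strongly\\
$sL\le1/\sqrt3$, \ $\alpha=2$ & $\bO(1/k)$, sharp & converge strongly\\
$sL\le1/\sqrt3$, \ $0<\alpha<2$ & $\bO(k^{-\alpha/2})$, sharp & may fail to converge, even in $\sR^3$\\
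$sL>1/\sqrt3$, \ $\alpha>0$ & may be unbounded & may be unbounded, even in $\sR^2$
\end{tabular}
\end{center}

Our analysis has two further consequences. Theorem \ref{thm:oracle} reaches the residual $(2\sqrt3+o(1))LR/N$ with $N$ evaluations of $V$, which lowers the constant of \cite{LK} from $4$ to about $3.46$. We do not close the remaining gap to the lower bound of about $2.60$ in \cite{SA}. Corollary \ref{cor:ogda} gives the last iterate rate $o(1/\sqrt k)$ for the classical method \eqref{eq:ogda} on its whole range of convergence.

\begin{rmk}[restricted gap function]
For $z_*\in\sol$ and $\delta>0$, monotonicity gives
\[
\sup_{\nm{u-z_*}\le\delta}\ip{z^k-u}{V(u)}\le(\nm{z^k-z_*}+\delta)\nm{V(z^k)}.
\]
For $\alpha\ge2$ the iterates are bounded. Hence the restricted gap function and $\ip{z^k-z_*}{V(z^k)}$ inherit the rates in Theorem \ref{thm:main}(i) and (ii).
\end{rmk}

In the whole paper we write $a:=\alpha/2$ and $b:=1-a$.

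\section{The continuous time approach}\label{sec:cont}

The proof of Theorem \ref{thm:main} rests on two separate estimates. They are easiest to see for the dynamical system from which Algorithm \ref{algo} was derived in \cite{BCN},
\begin{equation}\label{eq:ode}
\ddot z(t)+\frac\alpha t\dot z(t)+\frac d{dt}V(z(t))+\frac\alpha{2t}V(z(t))=0,\qquad t\ge t_0>0.
\end{equation}
As in that paper, solutions are twice differentiable and $t\mapsto V(z(t))$ is assumed to be differentiable. The case $\alpha\ge2$ is treated there, and we add the remaining one.

\begin{thm}
If $0<\alpha<2$, then every solution of \eqref{eq:ode} satisfies $\nm{V(z(t))}+\nm{\dot z(t)}=\bO(t^{-\alpha/2})$.
\end{thm}

\begin{proof}
Set $q:=\dot z+V(z)$, so that \eqref{eq:ode} reads $t\dot q=-a(q+\dot z)$. Monotonicity along the trajectory gives
\begin{equation}\label{eq:cont}
\frac d{dt}\Bigl[t^\alpha\bigl(\nm{\dot z}^2-\nm q^2\bigr)\Bigr]=-2t^\alpha\Bigl\langle\dot z,\frac d{dt}V(z)\Bigr\rangle\le0.
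\end{equation}
It is therefore enough to prove that $\nm q=\bO(t^{-a})$. After a translation, $0\in\sol$. The point $A:=z+tq/a$ satisfies $\dot A=\frac baq$. For $\E:=\nm z^2+\frac ab\nm A^2$, the inequality $\ip z{V(z)}\ge0$ yields
\[
\dot\E\le2\ip{z+A}q=\frac{2a}t\bigl(\nm A^2-\nm z^2\bigr)\le\frac{2b}t\E.
\]
Thus $\E=\bO(t^{2b})$ and $t\nm q=a\nm{A-z}=\bO(t^{1-a})$.
\end{proof}

\section{The explicit algorithm}\label{sec:disc}

We set $F:=sV$ and, for $k\ge0$,
\begin{gather*}
\eps_k:=\frac a{k+\alpha},\qquad\rho_k:=1-2\eps_k=\frac k{k+\alpha},\qquad\theta_k:=1-\eps_k,\\
g_k:=F(\bz^k),\qquad q_k:=z^{k+1}-z^k+g_k,\qquad A_k:=z^{k+1}+\frac{k+1}aq_k.
\end{gather*}
With $y_k:=z^k+\rho_kq_{k-1}$, Algorithm \ref{algo} becomes
\begin{equation}\label{eq:alg}
\bz^k=y_k-\theta_kg_{k-1},\qquad z^{k+1}=y_k-\theta_kg_k\qquad\forall k\ge1.
\end{equation}
The second equation is equivalent to each of the two identities
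\begin{equation}\label{eq:q}
q_k=\rho_kq_{k-1}+\eps_kg_k,\qquad A_k-A_{k-1}=\frac baq_k.
\end{equation}

In the rest of this section $sL\le1/\sqrt3$, that is,
\begin{equation}\label{eq:lip}
\nm{F(w)-F(w')}^2\le\tfrac13\nm{w-w'}^2\qquad\forall w,w'\in\sH.
\end{equation}
The letter $C$ denotes positive constants which depend only on $\alpha$ and may change from line to line. By \eqref{eq:alg},
\begin{equation}\label{eq:transfer}
\nm{F(z^{k+1})-g_k}\le\nm{z^{k+1}-\bz^k}\le\nm{g_k-g_{k-1}}\qquad\forall k\ge1.
\end{equation}
Since also $z^{k+1}-z^k=q_k-g_k$, it suffices to prove the statements on $r_k$ for $g_k$ and $q_k$.

We first need a discrete counterpart of the quantity $\nm{\dot z}^2-\nm q^2=\ip{V(z)}{V(z)-2q}$ in \eqref{eq:cont}. The energies in \cite{BCN,COZ,GTG} evaluate the operator at the iterates. We evaluate it at an arbitrary point and take the supremum. For $k\ge1$ let
\begin{gather*}
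\psi_k(w):=\rho_k\ip{F(w)}{F(w)-2q_{k-1}}+\frac13\nm{w-\bz^k}^2-\frac{1+\eps_k}2\nm{w+\rho_kF(w)-y_k}^2,\\
\F_k:=\sup_{w\in\sH}\psi_k(w).
\end{gather*}
Like the Fitzpatrick function \cite{Fitz}, $\F_k$ is the supremum of a quadratic expression over the graph of the operator. Let $w_k$ be the fixed point of the contraction $w\mapsto y_k-\rho_kF(w)$, and let $f_k:=F(w_k)$. The next lemma is the core of the paper and the only place where the constant $\frac13$ in \eqref{eq:lip} is essential. It is proved in the Appendix.

\begin{lem}\label{lem:F}
There is an integer $k_0\ge1$, depending only on $\alpha$, such that:
\begin{enumerate}
\item $\F_k\le Ck\bigl(\nm{g_k}^2+\nm{g_{k-1}}^2+\nm{q_{k-1}}^2\bigr)$ for every $k\ge1$;
\item $\F_k\ge\rho_k\ip{f_k}{f_k-2q_{k-1}}+\nm{f_k-g_k}^2\ge\frac{\rho_k}4\bigl(\nm{g_k}^2-6\nm{q_{k-1}}^2\bigr)$ for every $k\ge1$;
\item $\F_{k+1}\le\rho_{k+1}\F_k+Ck^{-2}\nm{g_k}^2$ for every $k\ge k_0$.
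\end{enumerate}
\end{lem}

To sum these inequalities, we introduce
\[
m:=\nm{z^1-z^0}+\nm{z^1-\bz^0}+\nm{g_0},\qquad S_k:=m^2+\sum_{j=1}^{k-1}j^{\alpha-2}\nm{g_j}^2.
\]

\begin{lem}\label{lem:vel}
We have $\nm{g_k}+\nm{q_k}\le2\cdot5^km$ for every $k\ge0$. For every $k\ge1$,
\begin{equation}\label{eq:vel}
\F_k\le Ck^{-\alpha}S_k\qquad\text{and}\qquad\nm{g_k}^2\le6\nm{q_{k-1}}^2+Ck^{-\alpha}S_k.
\end{equation}
\end{lem}

\begin{proof}
Let $n_k:=\nm{g_k}+\nm{q_k}+\nm{z^{k+1}-\bz^k}$, so that $n_0\le2m$. By \eqref{eq:alg} we have $\nm{g_{k+1}-g_k}\le\nm{\bz^{k+1}-\bz^k}\le n_k$. Together with \eqref{eq:q} and \eqref{eq:transfer} this gives $n_{k+1}\le5n_k$, which proves the first claim. By Lemma \ref{lem:F}(i), it follows that $\F_k\le Cm^2$ for $k\le k_0$.

The product $\Gamma_k:=\prod_{j=1}^k\rho_j^{-1}$ lies between two positive multiples of $k^\alpha$. Lemma \ref{lem:F}(iii) gives
\[
\Gamma_{k+1}\F_{k+1}\le\Gamma_k\F_k+Ck^{\alpha-2}\nm{g_k}^2\qquad\forall k\ge k_0.
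\]
Summing yields the first inequality in \eqref{eq:vel}, and Lemma \ref{lem:F}(ii) then yields the second.
\end{proof}

The second estimate controls $q_k$. Fix $z_*\in\sol$ and set $\eta_k:=4(\nm{g_k}^2+\nm{g_{k-1}}^2)$ and
\[
\E_k:=\begin{cases}\nm{z^{k+1}-z_*}^2+\frac a{|b|}\nm{A_k-z_*}^2&\text{if }\alpha\ne2,\\[2pt]
\max\{\nm{z^{k+1}-z_*}^2,\nm{A_k-z_*}^2\}&\text{if }\alpha=2.\end{cases}
\]
Let $M$ be the largest of the distances from $z^0,z^1,\bz^0$ to $z_*$. Then $m\le CM$ and $\E_0\le CM^2$. Note that for $\alpha=2$ we have $A_k\equiv A_0=2z^1-z^0+sV(\bz^0)$, by \eqref{eq:q}.

\begin{lem}\label{lem:E}
For every $k\ge1$,
\begin{equation}\label{eq:basic}
\nm{z^{k+1}-z_*}^2-\nm{z^k-z_*}^2\le2\ip{z^{k+1}-z_*}{q_k}+\eta_k.
\end{equation}
Moreover,
\begin{align}
\E_k+\frac{2(k+1)}a\nm{q_k}^2&\le\E_{k-1}+\eta_k\qquad\text{if }\alpha>2,\label{eq:super}\\
\Bigl(1-\frac{2-\alpha}{k+1}\Bigr)\E_k&\le\E_{k-1}+\eta_k\qquad\text{if }\alpha\le2.\label{eq:sub}
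\end{align}
\end{lem}

\begin{proof}
We may assume that $z_*=0$. From $\ip{\bz^k}{g_k}\ge0$ and \eqref{eq:transfer} we get $-2\ip{z^{k+1}}{g_k}\le\eta_k$. Since $\nm{z^{k+1}}^2-\nm{z^k}^2\le2\ip{z^{k+1}}{q_k-g_k}$, this proves \eqref{eq:basic}.

Recall that $q_k=\frac a{k+1}(A_k-z^{k+1})$. By \eqref{eq:q}, $\nm{A_k}^2-\nm{A_{k-1}}^2\le\frac{2b}a\ip{A_k}{q_k}$. If $\alpha>2$, then $b<0$ and $\E_k-\E_{k-1}\le2\ip{z^{k+1}-A_k}{q_k}+\eta_k$, which is \eqref{eq:super}. If $\alpha<2$, then
\[
\E_k-\E_{k-1}-\eta_k\le2\ip{z^{k+1}+A_k}{q_k}=\frac{2a}{k+1}\bigl(\nm{A_k}^2-\nm{z^{k+1}}^2\bigr)\le\frac{2b}{k+1}\E_k.
\]
Finally, let $\alpha=2$. If $\nm{z^{k+1}}\le\nm{A_0}$, then $\E_k\le\E_{k-1}$. Otherwise $\ip{z^{k+1}}{q_k}\le0$, and \eqref{eq:sub} follows from \eqref{eq:basic}.
\end{proof}

We now combine the two estimates. In each case we derive the rates first and the convergence of the iterates afterwards.

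\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Since $\alpha>2$, we have $\sum_{k>j}k^{1-\alpha}\le Cj^{2-\alpha}$. Multiply the second inequality in \eqref{eq:vel} by $k$, sum, and use \eqref{eq:super}. For every $N\ge1$ this gives
\[
\sum_{k=1}^Nk\nm{g_k}^2\le6\sum_{k=1}^Nk\nm{q_{k-1}}^2+C\Bigl(m^2+\sum_{k=1}^N\nm{g_k}^2\Bigr)\le C\Bigl(M^2+\sum_{k=1}^N\nm{g_k}^2\Bigr).
\]
The terms with $k\ge2C$ on the right are absorbed by the left-hand side. Hence $\sum_kk\nm{g_k}^2<+\infty$. In particular $(\eta_k)$ is summable, so \eqref{eq:super} shows that $(\E_k)$ converges and that $\sum_kk\nm{q_k}^2<+\infty$.

Let $Q_k:=(k+1)q_k$. By \eqref{eq:q}, $Q_k-Q_{k-1}=(1-\alpha)q_k+ag_k$, and therefore
\[
\bigl|\nm{Q_k}^2-\nm{Q_{k-1}}^2\bigr|\le Ck\bigl(\nm{q_k}^2+\nm{q_{k-1}}^2+\nm{g_k}^2\bigr).
\]
The right-hand side is summable, so $\nm{Q_k}$ has a limit. This limit is zero, because $\sum_k\nm{Q_k}^2/k<+\infty$. By dominated convergence,
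\[
k^{2-\alpha}S_k=k^{2-\alpha}m^2+\sum_{j=1}^{k-1}(j/k)^{\alpha-2}\nm{g_j}^2\to0.
\]
Now \eqref{eq:vel} gives $k\nm{g_k}\to0$, which completes the proof of the rates.

Since $(\E_k)$ converges and $A_k-z^{k+1}=Q_k/a\to0$, the limit of $\nm{z^k-z_*}$ exists. This holds for every $z_*\in\sol$, and weak convergence follows from Lemma \ref{lem:aux}(i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Let $0<\alpha\le2$ and $\pi_k:=\prod_{j=1}^k\bigl(1-\frac{2-\alpha}{j+1}\bigr)$. This product lies between two positive multiples of $(k+1)^{\alpha-2}$. By \eqref{eq:sub}, $\pi_k\E_k\le\pi_{k-1}\E_{k-1}+\pi_{k-1}\eta_k$, and thus
\[
k^{\alpha-2}\E_{k-1}\le C(M^2+S_k)\qquad\forall k\ge1.
\]
As $k^2\nm{q_{k-1}}^2=a^2\nm{A_{k-1}-z^k}^2\le C\E_{k-1}$, we deduce from \eqref{eq:vel} that
\[
k^\alpha\bigl(\nm{q_{k-1}}^2+\nm{g_k}^2\bigr)\le C(M^2+S_k).
\]
Consequently $M^2+S_{k+1}\le(1+Ck^{-2})(M^2+S_k)$, so $S_k\le CM^2$. This proves the rates in the form
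\begin{equation}\label{eq:unif}
\nm{g_k}+\nm{q_k}\le CM(k+1)^{-\alpha/2}\qquad\forall k\ge0.
\end{equation}

Let now $\alpha=2$. Then $(\E_k)$, and hence $(z^k)$, is bounded, and we conclude with the usual argument for Halpern-type iterations. Translate so that the projection of $A_0$ onto $\sol$ is $z_*=0$. Inequality \eqref{eq:basic} becomes
\begin{equation}\label{eq:halp}
(k+3)\nm{z^{k+1}}^2\le(k+1)\nm{z^k}^2+c_k,\qquad c_k:=2\ip{z^{k+1}}{A_0}+(k+1)\eta_k.
\end{equation}
Every weak cluster point $z$ of $(z^k)$ lies in $\sol$ and so satisfies $\ip z{A_0}\le0$. Together with \eqref{eq:unif}, this gives $\limsup_kc_k\le0$. Multiplying \eqref{eq:halp} by $k+2$ and summing, we obtain
\[
(k+2)(k+3)\nm{z^{k+1}}^2\le6\nm{z^1}^2+\sum_{j=1}^k(j+2)c_j,
\]
and therefore $z^k\to0$.
\end{proof}

The larger step size improves the guarantee per evaluation of $V$. By the \emph{run anchored at $x$} we mean Algorithm \ref{algo} with
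\[
\alpha=2,\qquad s=\frac1{\sqrt3L},\qquad z^1=\bz^0=x,\qquad z^0=x+F(x).
\]
For this run $A_0=x$, $m=2\nm{F(x)}$ and $M\le2\nm{x-z_*}$. Given $x\in\sH$ and $N\ge12$, put $n:=\lceil\sqrt N\rceil$ and $K:=N-2n-1$, and proceed in three stages:
\begin{enumerate}
\item compute $x':=z^{n+1}$ in the run anchored at $x$;
\item compute $y_K$ in the run anchored at $x'$;
\item apply the map $w\mapsto y_K-\rho_KF(w)$ to $y_K$ a total of $n$ times, and call the result $x_N$.
\end{enumerate}
The stages use $n+1$, $K$ and $n$ evaluations of $V$, hence $N$ in total.

\begin{thm}\label{thm:oracle}
There is a sequence $\delta_N\to0$, independent of $\sH$, $V$, $L$ and $x$, such that
\[
\nm{V(x_N)}\le(2\sqrt3+\delta_N)\,\frac{L\operatorname{dist}(x,\sol)}N.
\]
\end{thm}

\begin{proof}
Translate so that the projection of $x$ onto $\sol$ is $0$, and let $R:=\nm x$. All $o(1)$ terms below depend on $N$ only. In the first run, \eqref{eq:halp} and \eqref{eq:unif} give
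\[
(k+2)\nm{z^{k+1}}^2\le(k+1)\nm{z^k}^2+R^2+CR^2/k.
\]
Summing, we get $\nm{x'}\le(1+o(1))R$. By \eqref{eq:transfer} and \eqref{eq:unif} we also have $\nm{F(x')}\le CR/n$.

From now on all symbols refer to the second run, for which $m\le CR/n$ and $M\le CR$. By Lemma \ref{lem:vel}, \eqref{eq:unif} and dominated convergence,
\[
K^2\F_K\le CS_K\le CR^2\sum_{j\ge0}\min\Bigl\{\frac{25^j}{n^2},\frac1{(j+1)^2}\Bigr\}=o(1)R^2.
\]
From $Kq_{K-1}=x'-z^K$ we get $(K-\rho_K)q_{K-1}=x'-y_K=x'-w_K-\rho_Kf_K$. Since $\ip{f_K}{w_K}\ge0$, it follows that $\ip{f_K}{q_{K-1}}\le\nm{f_K}\nm{x'}/(K-1)$. Lemma \ref{lem:F}(ii) now yields
\[
\nm{f_K}^2\le\frac{2\nm{f_K}\nm{x'}}{K-1}+\frac{o(1)R^2}{K^2},\qquad\text{so}\qquad\nm{f_K}\le(2+o(1))\frac RN.
\]
Finally, $\nm{x_N-w_K}\le3^{-n/2}\nm{y_K-w_K}\le3^{-n/2}\nm{f_K}$. Hence $\nm{F(x_N)}\le(1+3^{-n/2})\nm{f_K}$, and it remains to divide by $s$.
\end{proof}

The same energy applies to the method without momentum.

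\begin{cor}\label{cor:ogda}
For $0<s<\frac1{\sqrt3L}$, the OGDA method \eqref{eq:ogda} satisfies $\nm{V(z^k)}+\nm{V(\bz^k)}=o(1/\sqrt k)$.
\end{cor}

\begin{proof}
The scheme \eqref{eq:ogda} is \eqref{eq:alg} with $\eps_k=0$, $\rho_k=\theta_k=1$ and $q_k=0$. We follow the proof of Lemma \ref{lem:F} with these values. The last three terms in \eqref{eq:growth} now add up to at most $-\frac16(1-3s^2L^2)\nm h^2$, and the form \eqref{eq:Theta} equals $-\frac16\nm\sigma^2$. Therefore
\[
\tfrac14\nm{g_k}^2\le\F_k\le c\,(\nm{g_k}^2+\nm{g_{k-1}}^2)\qquad\text{and}\qquad\F_{k+1}\le\F_k,
\]
where $c$ depends only on $sL$. The proof of the weak convergence theorem in \cite[Section 2.1]{NTV} shows that $(z^{k+1}-\bz^k)$ and $(\bz^{k+1}-\bz^k)$ are square summable for these step sizes. Hence so is their difference $(g_k)$. Thus $(\F_k)$ is nonnegative, nonincreasing and summable, which implies $k\F_k\to0$. We conclude by \eqref{eq:transfer}.
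\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

We write $\ell:=sL$. The step size bound is attained by the rotation, as it is for \eqref{eq:ogda} in \cite{NTV}.

\begin{thm}\label{thm:step}
Let $\alpha>0$ and $\ell>1/\sqrt3$, and let $V(z)=iLz$ on $\mathbb C\cong\sR^2$. For all $(z^0,z^1,\bz^0)$ outside a proper linear subspace, the sequences $(z^k)$ and $(V(z^k))$ generated by Algorithm \ref{algo} are unbounded.
\end{thm}

\begin{proof}
The state $\zeta_k:=(z^k,g_{k-1},q_{k-1})\in\mathbb C^3$ obeys a linear recursion $\zeta_{k+1}=B_k\zeta_k$, and the map $(z^0,z^1,\bz^0)\mapsto\zeta_1$ is bijective. Each $B_k$ is invertible: $\zeta_{k+1}$ determines $\bz^k=g_k/(i\ell)$ and $z^k$, and then $g_{k-1}$ and $q_{k-1}$ through \eqref{eq:alg} and \eqref{eq:q}. The matrices $B_k$ converge to a matrix with characteristic polynomial $(X-1)(X^2-(1-2i\ell)X-i\ell)$. Its eigenvalues are $1$ and
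\[
\lambda_\pm=\tfrac12\Bigl(1-i\bigl(2\ell\pm\sqrt{4\ell^2-1}\bigr)\Bigr),
\]
and $\ell>1/\sqrt3$ gives $|\lambda_-|<1<|\lambda_+|$.

In an eigenbasis of the limit, consider the cone of vectors whose $\lambda_+$-coordinate has maximal modulus. For large $k$, the matrix $B_k$ maps this cone into itself and multiplies the modulus of that coordinate by at least $(1+|\lambda_+|)/2$. By invertibility, some starting triple produces an unbounded sequence $(\zeta_k)$.

If $(z^k)$ were bounded, then the identity $(k+a)q_k=kq_{k-1}-a(z^{k+1}-z^k)$, which follows from \eqref{eq:q}, would show that $(q_k)$ is bounded, and hence so is $(\zeta_k)$. The triples with bounded $(z^k)$ therefore form a proper subspace.
\end{proof}

Next we show that the rates for $\alpha\ge2$ are optimal.

\begin{thm}\label{thm:rates}
Let $\ell\le1/\sqrt3$.
\begin{enumerate}
\item If $\alpha=2$, $V=L\,\Id$ and $A_0\ne0$, then $\nm{V(z^k)}$ is not $o(1/k)$.
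\item Let $\alpha>2$, and let $V$ be the diagonal operator with entries $(L/n)_{n\ge1}$ on the space of square summable sequences. For every positive sequence $\delta_k\to0$ there is a starting point $z^0=z^1=\bz^0$ with $\sup_kk\nm{V(z^k)}/\delta_k=+\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that $kz^k\to0$. Since $g_k\to0$, the first line of Algorithm \ref{algo} gives $k\bz^k\to0$. Hence $kg_k\to0$ and $kq_k\to0$. This contradicts $(k+1)q_k=A_0-z^{k+1}\to A_0$.

(ii) Consider first $F=\lambda\,\Id$ on $\sR$, with $\lambda>0$ and $z^0=z^1=\bz^0=1$. If $|\bz^i|\le2$ for all $i<j$, then $|g_i|,|q_i|\le2\lambda$ for all $i<j$, so $|z^j-1|$ and $|\bz^j-1|$ are at most $4\lambda j$. By induction, $z^k\ge\frac12$ whenever $8\lambda k\le1$. Applying this to the coordinate $n=8k$, we see that the bounded linear map $z^0\mapsto V(z^k)$ has norm at least $L/(16k)$. The claim follows from the uniform boundedness principle.
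\end{proof}

Finally, the statements on the iterates cannot be improved, even for $\frac1L$-cocoercive operators. These are the operators with $L\ip{V(z)-V(z')}{z-z'}\ge\nm{V(z)-V(z')}^2$ for all $z,z'$. They are monotone and $L$-Lipschitz continuous.

\begin{thm}\label{thm:iter}
Let $\ell\le1/\sqrt3$ and $\alpha\ne2$. There exist a separable Hilbert space $\sH$, a $\frac1L$-cocoercive operator $V$ on $\sH$ with $\sol\ne\emptyset$, and a starting point $z^0=z^1=\bz^0$ such that:
\begin{enumerate}
\item if $0<\alpha<2$, then $\sH=\sR^3$, the sequence $(z^k)$ does not converge, and $\liminf_kk^{\alpha/2}\nm{V(z^k)}>0$;
\item if $\alpha>2$, then $(z^k)$ converges weakly but not strongly.
\end{enumerate}
\end{thm}

We construct the orbit first and the operator afterwards. A \emph{formal orbit} is a sequence $(z^k,\bz^k,g_k)_{k\ge0}$ with $z^0=z^1=\bz^0$ which satisfies the linear relations \eqref{eq:alg}, where $g_k$ need not come from an operator. We write $\D:=t\frac d{dt}$. The symbol $\bO_*(h)$ stands for a smooth function $f$ with $\D^if=\bO(h)$ as $t\to+\infty$ for every $i\ge0$. The following two lemmas are proved in the Appendix.

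\begin{lem}\label{lem:real}
Let $\ell\le1/\sqrt3$. Consider a formal orbit in a Hilbert space $\sH_0$ such that $(\bz^k)$ is bounded, $g_k\to0$, and for some $J\ge1$
\begin{equation}\label{eq:coco}
\ell\,\ip{g_j-g_k}{\bz^j-\bz^k}\ge\nm{g_j-g_k}^2\qquad\forall k>j\ge J.
\end{equation}
Then there are $\delta>0$, a real formal orbit $(\xi^k,\bar\xi^k,h_k)$, and a $\frac1L$-cocoercive operator $V$ on $\sH_0\times\sR$ with a zero, such that $sV(\delta\bz^k,\bar\xi^k)=(\delta g_k,h_k)$ for all $k\ge0$. In particular, $(\delta z^k,\xi^k)$ is generated by Algorithm \ref{algo}. If $\alpha<2$, then in addition $h_k-h_{k-1}=o(k^{-a})$.
\end{lem}

\begin{lem}\label{lem:curve}
Let $\alpha\ne2$, and let $\varphi\colon[3,+\infty)\to\sH_0$ be smooth with $\D\varphi=\bO_*(\chi)$, where $\chi$ is a power of $t$ or of $\log t$. There is a formal orbit such that $z^{k+1}=Z(k)$, $\bz^k=X(k)$ and $g_k=G(k)$ for large $k$, where $Z$ and $X$ are both of the form
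\[
\varphi-\frac{\D\varphi}b+\bO_*\Bigl(\frac\chi t\Bigr),\qquad\text{and}\qquad G=\frac{(\alpha-1)\D\varphi+\D^2\varphi}{bt}+\bO_*\Bigl(\frac\chi{t^2}\Bigr).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
Let $k>j$ with $j$ large. We write $\Delta f:=f(j)-f(k)$ and $\mu:=1-j/k$. The constants in $\bO$ and $\asymp$ do not depend on $j$ and $k$. We use that $\min\{1,\log(k/j)\}\asymp\mu$, and that $\int_j^kt^{-c-1}dt\asymp j^{-c}\mu$ for fixed $c>0$. In both cases below $X$ is bounded and $G\to0$, so only \eqref{eq:coco} has to be checked before Lemma \ref{lem:real} can be applied.

(i) Choose $0<\nu<\min\{a,b\}$ and $\varphi(t):=(t^b+t^{-\nu},\ \sin\log t)\in\sR^2$. Lemma \ref{lem:curve}, applied to the two components with $\chi=t^b$ and $\chi=1$, gives
\begin{align*}
X_1&=(1+\nu/b)\,t^{-\nu}+\bO_*(t^{-a}),&G_1&=a\,t^{-a}+\bO_*(1/t),\\
X_2&=\sin\log t-b^{-1}\cos\log t+\bO_*(1/t),&G_2&=\bO_*(1/t).
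\end{align*}
Integrating the derivatives from $j$ to $k$, and using that $X_2$ is bounded, we find
\[
\Delta X_1\asymp j^{-\nu}\mu,\qquad\Delta G_1\asymp j^{-a}\mu,\qquad\Delta X_2=\bO(\mu),\qquad\Delta G_2=\bO(\mu/j).
\]
Since $a+\nu<1$, it follows that $\ip{\Delta G}{\Delta X}\asymp j^{-a-\nu}\mu^2$, whereas $\nm{\Delta G}^2=\bO(j^{-2a}\mu^2)$. As $\nu<a$, inequality \eqref{eq:coco} holds for large $J$, and Lemma \ref{lem:real} provides an operator on $\sR^3$.

The second coordinate $\delta Z_2(k)$ of the iterates does not converge. Moreover, the vectors $(\delta g_k,h_k)$ have norm at least $(\delta a+o(1))k^{-a}$, and their consecutive differences are $o(k^{-a})$. The lower bound on the residual thus follows from \eqref{eq:transfer}.

(ii) Let $\gamma\colon\sR\to L^2(\sR)$ be the Gaussian curve, $\gamma(u)(x):=(2/\pi)^{1/4}e^{-(x-u)^2}$. All its derivatives are bounded, $\ip{\gamma(u)}{\gamma(u')}=e^{-(u-u')^2/2}$, and $\gamma(u)\rightharpoonup0$ as $u\to+\infty$. Differentiating the inner product, we get for $u<u'$
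\begin{equation}\label{eq:helix}
\ip{\gamma'(u)}{\gamma(u')-\gamma(u)}=\ip{\gamma'(u')}{\gamma(u')-\gamma(u)}=(u'-u)e^{-(u-u')^2/2}\ge0.
\end{equation}
Put $\varphi(t):=\bigl((\log t)^{-1/4},\ \gamma(\log\log t)\bigr)\in\sR\times L^2(\sR)$ and
\[
\kappa:=\frac{\alpha-1}{|b|}>0,\qquad P(t):=-\frac{\kappa\,\gamma'(\log\log t)}{t\log t}.
\]
For $i\ge1$ we have $\D^i\varphi_1=\bO((\log t)^{-i-1/4})$ and $\D^i\varphi_2=\bO((\log t)^{-i})$. Lemma \ref{lem:curve} with $\chi=1/\log t$ therefore gives $\D G=\bO(1/(t\log t))$ and
\begin{align*}
\D X_1&=-\frac{1+o(1)}{4(\log t)^{5/4}},&\D G_1&=-\frac{\kappa+o(1)}{4t(\log t)^{5/4}},\\
\D(X_2-\varphi_2)&=\bO\Bigl(\frac1{(\log t)^2}\Bigr),&\D(G_2-P)&=\bO\Bigl(\frac1{t(\log t)^2}\Bigr).
\end{align*}
Set $\tau:=\log j$ and $\mu':=1-\log j/\log k$. Integration yields
\begin{gather*}
\Delta X_1\asymp\frac{\mu'}{\tau^{1/4}},\qquad\Delta G_1\asymp\frac\mu{j\tau^{5/4}},\qquad\Delta G=\bO\Bigl(\frac\mu{j\tau}\Bigr),\\
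\Delta\varphi_2=\bO(\mu'),\qquad\Delta(X_2-\varphi_2)=\bO\Bigl(\frac{\mu'}\tau\Bigr),\qquad\Delta(G_2-P)=\bO\Bigl(\frac\mu{j\tau^2}\Bigr).
\end{gather*}
Because $t\log t$ is increasing, \eqref{eq:helix} implies $\ip{\Delta P}{\Delta\varphi_2}\ge0$. Hence
\[
\ip{\Delta G}{\Delta X}\ge\Delta G_1\,\Delta X_1+\ip{\Delta(G_2-P)}{\Delta\varphi_2}+\ip{\Delta G_2}{\Delta(X_2-\varphi_2)}\ge\frac{c\,\mu\mu'}{j\tau^{3/2}}
\]
for some $c>0$, as the two inner products in the middle are $\bO(\mu\mu'/(j\tau^2))$. Since $\mu'\ge\mu/(\tau+1)$ and $\nm{\Delta G}^2=\bO(\mu^2/(j\tau)^2)$, inequality \eqref{eq:coco} holds for large $J$.

For the operator given by Lemma \ref{lem:real}, the $L^2(\sR)$-component of the iterates is $\delta\gamma(\log\log k)+o(1)$. It tends weakly to zero while its norm tends to $\delta$, so the iterates do not converge strongly. They converge weakly by Theorem \ref{thm:main}(i).
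\end{proof}

\appendix
\section{Appendix}

\subsection{Auxiliary results}

We use the following classical facts. For (i) and Opial's lemma (ii) see \cite{BC}. For the Kirszbraun-Valentine theorem (iii) see \cite{Val}.

\begin{lem}\label{lem:aux}
\begin{enumerate}
\item Let $V\colon\sH\to\sH$ be monotone and continuous. Its set of zeros is closed and convex. If $x_n\rightharpoonup x$ and $V(x_n)\to0$, then $V(x)=0$.
\item Let $\emptyset\ne\mathcal S\subseteq\sH$. If $\lim_k\nm{x_k-x}$ exists for every $x\in\mathcal S$, and every weak sequential cluster point of $(x_k)$ lies in $\mathcal S$, then $(x_k)$ converges weakly to a point of $\mathcal S$.
\item Every nonexpansive map from a subset of $\sH$ to $\sH$ has a nonexpansive extension to $\sH$.
\end{enumerate}
\end{lem}

\subsection{Proof of the technical lemma used in the analysis of the algorithm}

\begin{proof}[Proof of Lemma \ref{lem:F}]
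We drop the index $k$ from $\eps_k,\rho_k,\theta_k$, and write $\eps_+,\rho_+,\theta_+$ for the values at $k+1$.

(i) Let $w=w_k+h$ and $F(w)=f_k+e$. Since $w_k+\rho f_k=y_k$,
\begin{equation}\label{eq:growth}
\psi_k(w)-\psi_k(w_k)=2\rho\ip e{f_k-q_{k-1}}+\tfrac23\ip h{w_k-\bz^k}+\rho\nm e^2+\tfrac13\nm h^2-\tfrac{1+\eps}2\nm{h+\rho e}^2.
\end{equation}
We have $\ip he\ge0$, $\nm e^2\le\frac13\nm h^2$ and $\rho-\rho^2/2\le\frac12$. So the last three terms add up to at most $-\frac\eps2\nm h^2$. Maximizing over $\nm h$ gives
\[
\F_k\le\psi_k(w_k)+\frac2\eps\bigl(\nm{f_k-q_{k-1}}+\nm{w_k-\bz^k}\bigr)^2.
\]
By \eqref{eq:lip}, monotonicity and \eqref{eq:alg},
\[
\nm{f_k-g_k}\le\nm{w_k-\bz^k}\le\nm{y_k-\bz^k-\rho g_k}\le\nm{g_{k-1}}+\nm{g_k},
\]
and (i) follows.

(ii) The first inequality follows from $\F_k\ge\psi_k(w_k)$ and \eqref{eq:lip}. The middle expression in (ii) is at least
\[
\rho\bigl(\nm{f_k-q_{k-1}}^2+\nm{f_k-g_k}^2-\nm{q_{k-1}}^2\bigr)\ge\rho\bigl(\tfrac12\nm{g_k-q_{k-1}}^2-\nm{q_{k-1}}^2\bigr)\ge\rho\bigl(\tfrac14\nm{g_k}^2-\tfrac32\nm{q_{k-1}}^2\bigr).
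\]

(iii) Given $w\in\sH$, we construct a point $w'$ such that $\psi_k(w')$ controls $\psi_{k+1}(w)$. Let $g:=g_k$, $q:=q_k$ and
\[
u:=w-\bz^{k+1},\qquad v:=F(w)-g,\qquad p:=\frac{u+v}2,\qquad w':=z^{k+1}+p,\qquad r:=F(w')-g.
\]
By monotonicity at the pair $(w,w')$ and by \eqref{eq:lip} at the pair $(w',\bz^k)$, the difference $\psi_{k+1}(w)-\rho_+\psi_k(w')$ is at most
\[
\Theta:=\psi_{k+1}(w)-\rho_+\psi_k(w')+2\ip{w-w'}{v-r}+\rho_+\bigl(\tfrac13\nm{w'-\bz^k}^2-\nm r^2\bigr).
\]
From \eqref{eq:alg} and \eqref{eq:q} we have
\begin{align*}
\rho q_{k-1}&=q-\eps g,&w+\rho_+F(w)-y_{k+1}&=u+\rho_+v-\eps_+g,\\
w-w'&=\rho_+q-\theta_+g+u-p,&w'+\rho F(w')-y_k&=p+\rho r-\eps g.
\end{align*}
We substitute these relations and $u=2p-v$. All terms containing $q$ cancel, and
\begin{align}
\Theta={}&\rho_+\bigl(\nm v^2-(1+\rho)\nm r^2\bigr)+2\ip{p-v}{v-r}+2\ip g{(\theta_+-\rho_+\theta)r-\eps_+v}+\tfrac13\nm{2p-v}^2\notag\\
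&-\tfrac{1+\eps_+}2\nm{2p-\eps_+(2v+g)}^2+\tfrac{\rho_+(1+\eps)}2\nm{p+r-\eps(2r+g)}^2.\label{eq:Theta}
\end{align}
This is a quadratic form in $(g,p,r,v)$. Since $\eps_+=\eps/(1+\eps/a)$, its coefficients are smooth functions of $\eps\in[0,\frac12]$ which depend only on $\alpha$. Expanding them at $\eps=0$, we obtain
\[
\Theta\le\Theta_0+\eps\Theta_1+C\eps^2\bigl(\nm g^2+\nm p^2+\nm r^2+\nm v^2\bigr),
\]
where
\begin{align*}
\Theta_0&=\nm v^2-2\nm r^2+2\ip{p-v}{v-r}+\tfrac13\nm{2p-v}^2-2\nm p^2+\tfrac12\nm{p+r}^2,\\
\Theta_1&=-2\nm v^2+6\nm r^2+2\ip g{2r-v}-2\nm p^2+2\ip p{2v+g}-\tfrac12\nm{p+r}^2-\ip{p+r}{2r+g}.
\end{align*}
With $\sigma:=p+3r-2v$, expanding both sides shows that
\[
\Theta_0=-\tfrac16\nm\sigma^2,\qquad\Theta_1=-\nm p^2-\nm r^2-\tfrac12\nm\sigma^2+\ip\sigma{g+3r-p}.
\]
By Young's inequality, $\eps\ip\sigma{g+3r-p}\le\frac1{12}\nm\sigma^2+3\eps^2\nm{g+3r-p}^2$. Since $v=\frac12(p+3r-\sigma)$, we arrive at
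\[
\Theta\le-\tfrac1{12}\nm\sigma^2-\eps\bigl(\nm p^2+\nm r^2\bigr)+C\eps^2\bigl(\nm g^2+\nm p^2+\nm r^2+\nm\sigma^2\bigr).
\]
Choose $k_0$ such that $C\eps_k\le\frac1{12}$ for $k\ge k_0$, with $C$ the constant in the last line. For these $k$,
\[
\psi_{k+1}(w)\le\rho_+\psi_k(w')+C\eps^2\nm g^2\le\rho_+\F_k+Ck^{-2}\nm{g_k}^2.
\]
Taking the supremum over $w$ proves (iii).
\end{proof}

\subsection{Proofs of the technical lemmas used in the counterexamples}

\begin{proof}[Proof of Lemma \ref{lem:real}]
Let $(\xi^k,\bar\xi^k)$ be generated by Algorithm \ref{algo} for $F=\lambda\,\Id$ on $\sR$, starting from $\xi^0=\xi^1=\bar\xi^0=1$, and let $h_k:=\lambda\bar\xi^k$. We have $\bar\xi^1=1-\eps_1\lambda$, and for $k\ge1$ the value $h_k$ enters $\bar\xi^{k+1}$ with the nonzero coefficient $-(1+\rho_{k+1})\theta_k-\eps_{k+1}$. Thus $\bar\xi^k$ is a polynomial in $\lambda$ of degree exactly $k$. Avoiding a countable set, we fix $\lambda\in(0,\ell/2)$ for which the numbers $\bar\xi^k$ are nonzero and pairwise distinct. They tend to zero by Theorem \ref{thm:main}, so
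\[
\inf\{|\bar\xi^j-\bar\xi^k|:0\le j<J,\ k>j\}>0.
\]

Set $x_k:=(\delta\bz^k,\bar\xi^k)$ and $\hat g_k:=(\delta g_k,h_k)$. Then
\begin{multline*}
\ell\ip{\hat g_j-\hat g_k}{x_j-x_k}-\nm{\hat g_j-\hat g_k}^2\\
=\delta^2\bigl(\ell\ip{g_j-g_k}{\bz^j-\bz^k}-\nm{g_j-g_k}^2\bigr)+\lambda(\ell-\lambda)|\bar\xi^j-\bar\xi^k|^2.
\end{multline*}
The factor of $\delta^2$ is bounded, and it is nonnegative for $k>j\ge J$. So for small $\delta>0$ the whole expression is nonnegative for all $j$ and $k$. This says that the map $x_k\mapsto x_k-\frac2\ell\hat g_k$ is nonexpansive. Let $T$ be a nonexpansive extension of it to $\sH_0\times\sR$, and put $V:=\frac L2(\Id-T)$. Then $V$ is $\frac1L$-cocoercive and $sV(x_k)=\hat g_k\to0$. Since $(x_k)$ is bounded, $V$ has a zero by Lemma \ref{lem:aux}(i).

Finally, let $\alpha<2$ and $e_k:=h_k-h_{k-1}$, and let $q_k$ refer to the scalar orbit. By \eqref{eq:unif}, $h_k$ and $q_k$ are $\bO(k^{-a})$. Hence \eqref{eq:alg} and \eqref{eq:q} give $q_k-q_{k-1}=\bO(k^{-1-a})$ and $e_{k+1}=\lambda(q_k-2h_k+h_{k-1})+\bO(k^{-1-a})$. Taking differences,
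\[
e_{k+1}=(1-2\lambda)e_k+\lambda e_{k-1}+\bO(k^{-1-a}).
\]
The finite number $\limsup_kk^a|e_k|$ is therefore at most $1-\lambda$ times itself, so it is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
Let $A_k:=\varphi(\max\{k,3\})$ for $k\ge-1$, and let $z^0:=\bz^0:=A_0$. For $k\ge0$ define
\[
q_k:=\frac ab(A_k-A_{k-1}),\qquad z^{k+1}:=A_k-\frac{k+1}aq_k,\qquad g_k:=q_k-(z^{k+1}-z^k),
\]
and for $k\ge1$ let $\bz^k:=z^{k+1}+\theta_k(g_k-g_{k-1})$. Then $z^1=A_0$ and the second identity in \eqref{eq:q} holds. So \eqref{eq:alg} holds, and this is a formal orbit.

Replacing $k$ by a large real variable $t$ in these formulas defines smooth functions $q$, $Z$, $G$ and $X$. If $\D f=\bO_*(h)$, where $h$ is a product of powers of $t$ and $\log t$, then Taylor's formula gives
\[
f(t)-f(t-1)=f'(t)-\int_0^1(1-u)f''(t-u)\,du=\frac{\D f(t)}t+\bO_*\Bigl(\frac h{t^2}\Bigr).
\]
Applying this successively to $\varphi$, $Z$ and $G$, we obtain
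\begin{align*}
q&=\frac{a\,\D\varphi}{bt}+\bO_*\Bigl(\frac\chi{t^2}\Bigr),&Z&=\varphi-\frac{\D\varphi}b+\bO_*\Bigl(\frac\chi t\Bigr),\\
G&=\frac{(a-b)\D\varphi+\D^2\varphi}{bt}+\bO_*\Bigl(\frac\chi{t^2}\Bigr),&X&=Z+\bO_*\Bigl(\frac\chi{t^2}\Bigr).
\end{align*}
Since $a-b=\alpha-1$, this is the claim.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACR} H. Attouch, Z. Chbani, H. Riahi. Rate of convergence of the Nesterov accelerated gradient method in the subcritical case $\alpha\le3$. \emph{ESAIM Control Optim. Calc. Var.} 25, 2019.
\bibitem{BC} H. H. Bauschke, P. L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. 2nd ed., Springer, 2017.
\bibitem{BCF} R. I. Bo\c{t}, E. Chenchene, J. M. Fadili. Fast Krasnoselskii-Mann method with overrelaxation and preconditioners. arXiv:2411.18574.
\bibitem{BCN} R. I. Bo\c{t}, E. R. Csetnek, D.-K. Nguyen. Fast Optimistic Gradient Descent Ascent (OGDA) method in continuous and discrete time. arXiv:2203.10947.
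\bibitem{BNZ} R. I. Bo\c{t}, D.-K. Nguyen, C. Zong. Fast Reflected Forward-Backward algorithm: achieving fast convergence rates for convex optimization with linear cone constraints. arXiv:2412.11505.
\bibitem{COZ} Y. Cai, A. Oikonomou, W. Zheng. Finite-time last-iterate convergence for learning in multi-player games. \emph{NeurIPS}, 2022.
\bibitem{CZ} Y. Cai, W. Zheng. Accelerated single-call methods for constrained min-max optimization. \emph{ICLR}, 2023.
\bibitem{FISTA} \emph{FISTA converges only weakly}. Preprint, arXiv:2612.10287.
\bibitem{Fitz} S. Fitzpatrick. Representing monotone operators by convex functions. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} 20, 59--65, 1988.
\bibitem{GL} A. Genel, J. Lindenstrauss. An example concerning fixed points. \emph{Israel J. Math.} 22, 81--86, 1975.
\bibitem{GTG} E. Gorbunov, A. Taylor, G. Gidel. Last-iterate convergence of optimistic gradient method for monotone variational inequalities. arXiv:2205.08446.
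\bibitem{Hundal} H. S. Hundal. An alternating projection that does not converge in norm. \emph{Nonlinear Anal.} 57, 35--61, 2004.
\bibitem{LK} S. Lee, D. Kim. Fast extra gradient methods for smooth structured nonconvex-nonconcave minimax problems. \emph{NeurIPS}, 2021.
\bibitem{NTV} N. H. Nguyen, T. Q. Trinh, P. T. Vuong. The Popov's algorithm with optimal bounded stepsize for variational inequalities. arXiv:2603.06442.
\bibitem{Popov} L. D. Popov. A modification of the Arrow-Hurwicz method for search of saddle points. \emph{Math. Notes} 28, 845--848, 1980.
\bibitem{SNB} M. Sedlmayer, D.-K. Nguyen, R. I. Bo\c{t}. A fast optimistic method for monotone variational inequalities. \emph{ICML}, 2023.
\bibitem{SA} H. Shugart, J. M. Altschuler. Min-max optimization is strictly easier than variational inequalities. arXiv:2511.03052.
\bibitem{GOMA} M. Sohrabi, J. You, S. Lacoste-Julien, E. Gorbunov, G. Gidel. Accelerated and stable convergence with anchored generalized optimistic method. arXiv:2606.21528.
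\bibitem{TD} Q. Tran-Dinh. From Halpern's fixed-point iterations to Nesterov's accelerated interpretations for root-finding problems. \emph{Comput. Optim. Appl.} 87, 2024.
\bibitem{TDL} Q. Tran-Dinh, Y. Luo. Halpern-type accelerated and splitting algorithms for monotone inclusions. arXiv:2110.08150.
\bibitem{TDN} Q. Tran-Dinh, N. Nguyen-Trung. Accelerated extragradient-type methods -- Part 2: generalization and sublinear convergence rates under co-hypomonotonicity. arXiv:2501.04585.
\bibitem{Val} F. A. Valentine. A Lipschitz condition preserving extension for a vector function. \emph{Amer. J. Math.} 67, 83--93, 1945.
\bibitem{YR} T. Yoon, E. K. Ryu. Accelerated algorithms for smooth convex-concave minimax problems with $\bO(1/k^2)$ rate on squared gradient norm. \emph{ICML}, 2021.
\bibitem{YR2} T. Yoon, E. K. Ryu. Accelerated minimax algorithms flock together. \emph{SIAM J. Optim.} 35, 2025.
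\end{thebibliography}

\end{document}
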